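\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\PSPACE}{\textup{PSPACE}}

\title{Optimal bounds for automata on $S$-adic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite word is directed by a sequence of substitutions $(\sigma_k)_{k\in\nat}$ if it can be desubstituted by $\sigma_0$, then by $\sigma_1$, and so on forever. Berth\'e, Karimov and Vahanwala showed that the sequences directing a word accepted by a given B\"uchi automaton $\Acal$ form a computable $\omega$-regular language. We determine the cost of this translation. If $\Acal$ has $n$ states and $d$ letters, then $2^{O(dn^2)}$ states suffice, even when letters may be erased, and $2^{\Omega(dn^2)}$ states can be necessary. The associated emptiness problem is \PSPACE-complete, and it becomes undecidable if directed words are replaced by limits of the form $\lim_k\sigma_0\cdots\sigma_k(a_k)$.
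Sturmian words turn out to be easier. Acceptance of a Sturmian or Arnoux-Rauzy word by a nondeterministic $\Acal$ is determined by its first $O(n)$ partial quotients, and this is optimal. Deciding whether $\Acal$ accepts some Sturmian word is \NP-complete.
\end{abstract}

\section{Introduction}

B\"uchi's decision procedure for the monadic second-order theory of $\langle\nat;<\rangle$ \cite{buchi} reduces logical questions about an infinite word $\alpha$ to a single task: given an automaton $\Acal$, tell whether $\Acal$ accepts $\alpha$. This task was carried out for predicates such as the factorials by Elgot and Rabin \cite{elgot-rabin}, for effectively almost-periodic words by Sem\"enov \cite{semenov}, and for morphic words by Carton and Thomas \cite{carton-thomas}. These results treat one word at a time. Word combinatorics also deals in uncountable families, of which the Sturmian words are the best known. For a family, one wants to know which of its members $\Acal$ accepts, if any.

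Many families have an \emph{$S$-adic} description. One fixes a set $S$ of substitutions, and considers the words that can be desubstituted forever along some \emph{directive sequence} $s\in S^\omega$. B\'eaur and Hellouin de Menibus \cite{beaur} showed that if all states of $\Acal$ are accepting, then the sequences that direct a word accepted by $\Acal$ are recognised by an automaton $\Bcal$. Theirs has at most $2^{dn^2}$ states, where $n$ and $d$ count the states and letters of $\Acal$. Berth\'e, Karimov and Vahanwala \cite{bkv} constructed such a $\Bcal$ for every B\"uchi automaton $\Acal$. They also showed that, in classes with a fixed factor complexity, acceptance by $\Acal$ depends on a bounded number $N$ of \emph{partial quotients} of the directive sequence.

Both results of \cite{bkv} are qualitative. A state of their $\Bcal$ stores a function defined on all morphisms into a semigroup, which may itself be exponentially large, so the size estimate one can read off is at least doubly exponential. The number $N$ is found by a compactness argument, which gives no explicit bound. Moreover, the translations of \cite{beaur,bkv} both require that no letter is erased.

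In this paper, we remove that requirement and find the optimal size of $\Bcal$. For Sturmian words we also find the optimal order of $N$, and the exact complexity of the question that motivates both papers: does $\Acal$ accept a Sturmian word? This question is \NP-complete. Membership in \NP{} is perhaps unexpected, as the general $S$-adic problem is \PSPACE-complete already for three fixed substitutions and deterministic $\Acal$.

\subsection*{Outline and contributions of the paper}

Sec.~\ref{sec:prelims} fixes notation and recalls the facts we use. In Sec.~\ref{sec:structure} we describe the words directed by a sequence of arbitrary morphisms. The remaining sections prove the following.

\begin{description}
\item[Directed Words] There is a B\"uchi automaton $\Bcal$ with $2^{O(dn^2)}$ states that reads a sequence of arbitrary, possibly erasing, morphisms and accepts if and only if the sequence directs a word accepted by $\Acal$ (Thm.~\ref{thm:main}). For every $d\ge 6$ this is optimal up to the constant in the exponent (Thm.~\ref{thm:size}). Deciding whether such a sequence exists over a given finite $S$ is \PSPACE-complete (Thm.~\ref{thm:pspace}).
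\item[Generated Words] The translation of \cite{bkv} for words $\lim_k\sigma_0\cdots\sigma_k(a_k)$ assumes that the expansion is \emph{congenial}. Without this assumption no effective translation exists (Thm.~\ref{thm:generated}).
\item[Partial Quotients] For Sturmian and Arnoux-Rauzy words, $N=3(n+1)$ partial quotients suffice, even if $\Acal$ is nondeterministic (Thm.~\ref{thm:quotients}, Cor.~\ref{cor:quotients}). Linearly many are needed (Prop.~\ref{prop:linear}). For fixed $d$, the bound $N=O(n^2)$ holds in all the classes considered in \cite{bkv}. It also holds with no assumption on factor complexity if the partial quotients are proper.
\item[Sturmian Words] Deciding whether $\Acal$ accepts a Sturmian word is \NP-complete. Deciding whether two automata accept the same Sturmian words is co\NP-complete (Thm.~\ref{thm:np}).
\end{description}

Our automaton $\Bcal$ tracks the desubstitutions of $\Acal$, as in \cite{beaur}, and the decomposition in Sec.~\ref{sec:structure} extends the congenial decomposition of \cite{bkv}. The bound on $N$ starts from Sem\"enov's idea that a deterministic automaton reading a uniformly recurrent word eventually acts by permutations \cite{semenov,msu}; see \cite{transducers} for a recent treatment of the deterministic case. Determinising $\Acal$ would cost an exponential. Our main new step is to find permutations inside a \emph{nondeterministic} automaton by means of Menger's theorem. The width of a run graph also serves as a measure of progress in \cite{kupferman-vardi}, and return words are used to analyse group extensions in \cite{density}.

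We leave two questions open. We do not know whether the bound $O(n^2)$ on $N$ can be made linear beyond dendric words. For Arnoux-Rauzy words over $d\ge3$ letters, we only show that the existence of an accepted word is \NP-hard and in \PSPACE.

\section{Preliminaries}\label{sec:prelims}

Throughout, $\Sigma$ is an alphabet of $d\ge2$ letters. Positions in words are numbered from $0$, and a \emph{$2$-factor} is a factor of length two. A \emph{morphism} is an endomorphism of $\Sigma^*$, extended to infinite words by concatenation. It \emph{erases} $u$ if it maps $u$ to the empty word $\varepsilon$, and it is a \emph{substitution} if it erases no letter. Products denote composition, and $\sigma_{[k,j)}=\sigma_k\cdots\sigma_{j-1}$, which is the identity if $j=k$.

A substitution is \emph{positive} if every letter occurs in the image of every letter. It is \emph{left-proper} (\emph{right-proper}) if the images of all letters begin (end) with the same letter, and \emph{proper} if at least one of the two holds. A product of substitutions that has a proper factor is proper.

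A sequence $s=(\sigma_k)_{k\in\nat}$ of morphisms \emph{directs} $\alpha\in\Sigma^\omega$ if there are $\alpha^{(k)}\in\Sigma^\omega$ with $\alpha^{(0)}=\alpha$ and $\alpha^{(k)}=\sigma_k(\alpha^{(k+1)})$ for all $k$. We refer to $k$ as the \emph{level}. By compactness, every sequence of substitutions directs some word. A sequence of substitutions is \emph{weakly primitive} if it can be cut into finite segments with positive products. Cutting as early as possible each time gives its \emph{partial quotients}.

\subsection{Automata and profiles}

An \emph{automaton} is a nondeterministic B\"uchi automaton $\Acal=(\Sigma,Q,I,\Delta,F)$, and $n=|Q|$. A path in $\Acal$ is \emph{marked} if one of its transitions enters $F$. The \emph{profile} of a finite word $u$ is the $Q\times Q$ matrix $h(u)$ whose entry $(p,q)$ is $2$ if $u$ labels a marked path from $p$ to $q$, is $1$ if $u$ labels only unmarked such paths, and is $0$ if it labels none. The profile $h(uv)$ is computable from $h(u)$ and $h(v)$ in polynomial time, so the profiles form a monoid $M$ with $|M|\le3^{n^2}$. The following is immediate.

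\begin{lemma}\label{lem:profile}
Let $u_0,u_1,\ldots$ be finite words. Then $u_0u_1\cdots$ is an infinite word accepted by $\Acal$ if and only if there are states $q_0\in I,q_1,q_2,\ldots$ such that $h(u_i)(q_i,q_{i+1})$ is non-zero for all $i$ and equals $2$ for infinitely many $i$.
\end{lemma}

In a finite directed graph with some marked edges, a \emph{lasso} from a set of vertices is a path from that set to a cycle containing a marked edge. It exists if and only if some infinite walk from the set takes marked edges infinitely often.

\subsection{Sturmian, Arnoux-Rauzy and dendric words}

For $e\in\Sigma$, the substitutions $\lambda_e$ and $\rho_e$ fix $e$, and map every other letter $a$ to $ea$ and $ae$, respectively. We call them the \emph{elementary} substitutions of \emph{index} $e$. They are proper, and $\lambda_e\rho_e=\rho_e\lambda_e$. We use the following characterisation; see \cite{justin-pirillo,glen-justin,richomme}.

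\begin{proposition}\label{prop:ar}
A word is Arnoux-Rauzy if and only if it is directed by a sequence of elementary substitutions in which every letter is the index of infinitely many terms. For $d=2$ these are exactly the Sturmian words.
\end{proposition}

In particular, elementary substitutions map Arnoux-Rauzy words to Arnoux-Rauzy words.

Let $\gamma\in\Sigma^\omega$ be uniformly recurrent and contain every letter. The extension graph of a factor $u$ is the bipartite graph on the letters extending $u$ to the left and those extending it to the right, with an edge $(a,b)$ whenever $aub$ is a factor. The word $\gamma$ is \emph{dendric} if all these graphs are trees. A \emph{return word} to a non-empty factor $u$ is a word stretching from the start of one occurrence of $u$ to just before the start of the next.

\begin{theorem}[\cite{tree-sets}]\label{thm:return}
Arnoux-Rauzy words are dendric. A dendric word has exactly $2d-1$ distinct $2$-factors, and the return words to any non-empty factor form a basis of the free group on $\Sigma$.
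\end{theorem}

\section{A structure theorem for directed words}\label{sec:structure}

Fix a sequence $s=(\sigma_k)_{k\in\nat}$ of morphisms. For substitutions, the first letters of the words $\alpha^{(k)}$ descend from one another, which is the basis of the congenial expansions of \cite{bkv}. With erasure this fails, since new letters can keep appearing on the left. We therefore use the following notion.

\begin{definition}
A sequence $(x_j)_{j\in\nat}$ of finite words \emph{fades} if for every $k$, the morphism $\sigma_{[k,j)}$ erases $x_j$ for all sufficiently large $j$. A \emph{thread} is a sequence $(x_j,a_j,y_j)_{j\in\nat}$ over $\Sigma^*\times\Sigma\times\Sigma^*$ such that $\sigma_j(a_{j+1})=x_ja_jy_j$ for all $j$, and $(x_j)$ fades. It is \emph{bounded} if $(y_j)$ also fades.
\end{definition}

For a thread and $j\ge k$ we have
\[
\sigma_{[k,j+1)}(a_{j+1})=\sigma_{[k,j)}(x_j)\,\sigma_{[k,j)}(a_j)\,\sigma_{[k,j)}(y_j).
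\]
Hence each word $\sigma_{[k,j)}(a_j)$ contains $a_k$, and for large $j$ it is a prefix of the next one. The limits $w^{(k)}=\lim_j\sigma_{[k,j)}(a_j)$ thus exist, are non-empty, and satisfy $\sigma_k(w^{(k+1)})=w^{(k)}$. They are finite if the thread is bounded. We call $w^{(0)}$ the \emph{yield} of the thread. If $\sigma_{[0,j)}$ erases $x_j$ for all $j\ge K$, then the yield is
\begin{equation}\label{eq:yield}
\sigma_{[0,K)}(a_K)\prod_{j\ge K}\sigma_{[0,j)}(y_j).
\end{equation}

\begin{lemma}\label{lem:structure}
A word $\alpha\in\Sigma^\omega$ is directed by $s$ if and only if it is either
\begin{enumerate}
\item[\textup{(I)}] an infinite product of yields of bounded threads, or
\item[\textup{(II)}] a finite product of yields of bounded threads, followed by an infinite yield of a thread.
\end{enumerate}
Moreover, the bounded threads have at most $d$ distinct yields.
\end{lemma}
\begin{proof}
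Given such a product, replace each yield by the word $w^{(k)}$ of its thread. This defines infinite words $\alpha^{(k)}$ with $\sigma_k(\alpha^{(k+1)})=\alpha^{(k)}$.

Conversely, let $(\alpha^{(k)})_k$ witness that $s$ directs $\alpha$. Each position of $\alpha^{(k)}$ has a \emph{parent}, the position of $\alpha^{(k+1)}$ whose image contains it. The parent map is non-decreasing. Call two positions of $\alpha$ equivalent if they have a common ancestor. The classes are intervals.

Fix a class $C$ and a position in it. The ancestors of this position determine a sequence $(x_j,a_j,y_j)_j$ with $\sigma_j(a_{j+1})=x_ja_jy_j$. The descendants at level $k$ of its ancestor at level $j\ge k$ form an interval $J_{k,j}$ that spells $\sigma_{[k,j)}(a_j)$. Passing from $j$ to $j+1$ extends this interval by $|\sigma_{[k,j)}(x_j)|$ positions to the left and by $|\sigma_{[k,j)}(y_j)|$ positions to the right. The left end cannot move infinitely often, so $(x_j)$ fades and we have a thread. As $\bigcup_jJ_{0,j}=C$, its yield is the factor of $\alpha$ at $C$.

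If $C$ is finite, take a position after $C$. Its ancestor at level $k$ lies to the right of every $J_{k,j}$, so $(y_j)$ fades too. If $C$ is infinite, it is the last class. Listing the classes in order gives (I) or (II).

Finally, the yield of a bounded thread equals $\sigma_{[0,j)}(a_j)$ for all large $j$. Among $d+1$ bounded threads, two have the same letter at a level that is large enough for all of them, and hence the same yield.
\end{proof}

\section{$S$-adic words in a given language}\label{sec:directed}

The automaton in the next theorem reads morphisms as input letters. Its states do not depend on any choice of $S$; to work over a given $S$, one keeps the transitions labelled by members of $S$.

\begin{theorem}[Main Result for Directed Words]\label{thm:main}
Let $\Acal$ be an automaton with $n$ states over $d$ letters. There is a B\"uchi automaton $\Bcal$ with
\[
O\big(dn\cdot 8^d\cdot 3^{dn^2}\big)=2^{O(dn^2)}
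\]
states that accepts a sequence $s$ of morphisms if and only if $s$ directs a word accepted by $\Acal$. The states of $\Bcal$ have descriptions of polynomial size, and its transitions can be checked in polynomial space.
\end{theorem}
\begin{proof}
We say that $\Bcal$ is at level $j$ after reading $\sigma_0,\ldots,\sigma_{j-1}$. It maintains three kinds of information.

\emph{Profiles.} At level $j$ it stores $h_j=h\circ\sigma_{[0,j)}$, given by its values on the letters. The update is $h_{j+1}(a)=h_j(\sigma_j(a))$.

\emph{Erased letters.} It guesses \emph{breakpoints} $0=k_0<k_1<k_2<\cdots$, and we write $K=k_1$. At a level $j\in[k_{i+1},k_{i+2})$ it stores the sets $E$ and $E'$ of letters erased by $\sigma_{[k_i,j)}$ and by $\sigma_{[k_{i+1},j)}$, respectively. Before level $K$ it stores only the set $E$ of letters erased by $\sigma_{[0,j)}$. Reading $\sigma_j$ replaces each stored set $X$ by $\{a:\sigma_j(a)\in X^*\}$. At level $K$ it sets $E'=\emptyset$, and at every later breakpoint it replaces $(E,E')$ by $(E',\emptyset)$.

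\emph{Threads.} At level $K$ it guesses a set $C_K\subseteq\Sigma\setminus E$ and a type, I or II. Let $G$ be the graph on $Q$ with an edge from $p$ to $q$ if $h_K(c)(p,q)\ne0$ for some $c\in C_K$. The edge is marked if one of these entries is $2$.
\begin{itemize}
\item In type I, $\Bcal$ checks that $G$ has a lasso from $I$.
\item In type II, it guesses $a_K\in\Sigma\setminus E$ and $q_K\in Q$, and checks that $h_K(a_K)(p,q_K)\ne0$ for some $p$ reachable from $I$ in $G$.
\end{itemize}
On reading $\sigma_j$ with $j\ge K$, it guesses a set $C_{j+1}$ such that
\begin{equation}\label{eq:bounded}
\text{for every $c\in C_j$ there is $c'\in C_{j+1}$ with $\sigma_j(c')\in E^*cE^*$.}
\end{equation}
In type II it also guesses $a_{j+1}$, $q_{j+1}$, and a factorisation
\begin{equation}\label{eq:last}
\sigma_j(a_{j+1})=x_ja_jy_j\quad\text{with}\quad x_j\in E^*\quad\text{and}\quad h_j(y_j)(q_j,q_{j+1})\ne0 .
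\end{equation}
In both conditions $E$ has its value at level $j$. Only the current $C_j,a_j,q_j$ are stored.

A run is accepting if it has infinitely many breakpoints and, in type II, the entry in \eqref{eq:last} is $2$ infinitely often. Merging these two conditions into one B\"uchi condition costs a constant factor. The claims on size and on transitions follow.

Suppose $\Bcal$ has an accepting run on $s$. If $z_j\in E^*$ at each level $j\ge K$, then $\sigma_{[k,j)}$ erases $z_j$ whenever $k\le k_i$ and $j\ge k_{i+1}$. Thus $(z_j)$ fades, and $\sigma_{[0,j)}$ erases $z_j$ for all $j\ge K$.

Let $c\in C_K$. Repeated use of \eqref{eq:bounded} defines a thread from level $K$ upwards. Since $\sigma_{[0,K)}(c)\ne\varepsilon$, we can complete it below level $K$ with the ancestors of a position of this word. The resulting thread is bounded, and its yield is $\sigma_{[0,K)}(c)$. In type II, \eqref{eq:last} likewise gives a thread with yield \eqref{eq:yield}. By Lem.~\ref{lem:profile}, the checks made by $\Bcal$ ensure that $\Acal$ accepts a word of the form (I) or (II). By Lem.~\ref{lem:structure}, $s$ directs this word.

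Conversely, let $s$ direct a word accepted by $\Acal$, and factorise it as in Lem.~\ref{lem:structure}. Choose one bounded thread for each of the finitely many bounded yields that occur. The \emph{side words} of level $j$ are the words $x_j,y_j$ of these threads and, in case (II), the word $x_j$ of the last thread. They form finitely many fading sequences. We can therefore choose breakpoints inductively so that, for all $j\ge k_{i+1}$, the side words of level $j$ are erased by $\sigma_{[k_i,j)}$.

Let $C_j$ consist of the letters $a_j$ of the chosen bounded threads. Then \eqref{eq:bounded} holds, and the yields of these threads are the words $\sigma_{[0,K)}(c)$ with $c\in C_K$. Cut an accepting run of $\Acal$ between consecutive yields and, in case (II), between the factors of \eqref{eq:yield}. The states at the cuts provide the lasso in case (I), and the states $p$ and $q_j$ in case (II). So $\Bcal$ accepts $s$.
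\end{proof}

We next show that the exponent $dn^2$ cannot be improved, even in the setting of \cite{beaur}.

\begin{theorem}\label{thm:size}
For every $d\ge6$ there is a set $S$ of at most $d^2$ substitutions over $d$ letters with the following property. For every $m\ge1$ there is an automaton $\Acal$ with $2m$ states, all accepting, such that every B\"uchi automaton recognising $\{s\in S^\omega: s\text{ directs a word accepted by }\Acal\}$ has at least $2^{(d-5)m^2}$ states.
\end{theorem}
\begin{proof}
Let $r=d-5$ and $\Sigma=\{\mathtt a,\mathtt b,\mathtt e,\#,z_0,\ldots,z_r\}$. For distinct letters $z,c$, the set $S$ contains the substitution that maps $z$ to $zc$ and fixes the other letters. It also contains the substitution $\kappa$ that maps every letter to $z_0$. Products of substitutions of the first kind can append to $z$ any word not containing $z$.

The states of $\Acal$ are $\intg/m\intg\times\{0,1\}$, and $(0,0)$ is initial.
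\begin{itemize}
\item The letter $\mathtt a$ maps $(i,0)$ to $(i+1,0)$ and fixes $(i,1)$.
\item The letter $\mathtt b$ maps $(i,1)$ to $(i+1,1)$ and fixes $(i,0)$.
\item The letters $z_\ell$ and $\mathtt e$ label a loop at every state, and $\mathtt e$ also labels $(0,0)\to(0,1)$.
\item The only transition labelled $\#$ is $(0,1)\to(0,0)$.
\end{itemize}
For $0\le i,j<m$, the word $u_{i,j}=\mathtt a^{m-i}\mathtt b^{m-j}\mathtt e\,\mathtt a^i\mathtt b^j$ leads from every state to itself, from $(i,0)$ to $(j,1)$, and nowhere else.

Let $X,Y\subseteq\{1,\ldots,r\}\times\{0,\ldots,m-1\}^2$. Choose $v_X\in S^*$ whose product $\theta_X$ appends to each $z_\ell$, $\ell\ge1$, the words $u_{i,j}$ with $(\ell,i,j)\in X$, and fixes the other letters. Choose $w_Y\in S^*$ whose product appends to $z_0$ the concatenation $t_Y$ of the words $\mathtt a^iz_\ell\mathtt b^{m-j}\#$ with $(\ell,i,j)\in Y$.

The only word directed by $v_Xw_Y\kappa^\omega$ is $\theta_X(z_0t_Y)^\omega$. The word $\theta_X(\mathtt a^iz_\ell\mathtt b^{m-j}\#)$ can be read from $(0,0)$ if and only if $(\ell,i,j)\in X$, and it then leads back to $(0,0)$. So $v_Xw_Y\kappa^\omega$ belongs to the language in the statement if and only if $Y\subseteq X$.

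Given an automaton for this language, fix for each $X$ an accepting run on $v_Xw_X\kappa^\omega$. If the runs for $X$ and $Y$ are in the same state after $v_X$ and $v_Y$, then exchanging their tails shows $X\subseteq Y$ and $Y\subseteq X$. Hence there are at least $2^{rm^2}$ states.
\end{proof}

\begin{theorem}\label{thm:pspace}
Given an automaton $\Acal$, a finite set $S$ of morphisms, and an automaton $\Rcal$ over $S$, it is \PSPACE-complete to decide whether some sequence accepted by $\Rcal$ directs a word accepted by $\Acal$. Hardness holds for deterministic $\Acal$, a fixed set $S$ of three substitutions over three letters, and $\Rcal$ accepting all of $S^\omega$.
\end{theorem}
\begin{proof}
For membership, guess an accepting lasso in the product of $\Bcal$ and $\Rcal$, one state at a time, and apply Savitch's theorem.

For hardness, we reduce from non-emptiness of the intersection of deterministic finite-word automata $\Dcal_1,\ldots,\Dcal_m$ over $\{0,1\}$, which is \PSPACE-complete \cite{kozen}. Let $\Sigma=\{0,1,\#\}$ and $S=\{\mu_0,\mu_1,\kappa\}$. Here $\mu_c$ maps $\#$ to $c\#$ and fixes $0$ and $1$, while $\kappa$ maps every letter to $\#$.

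In the image of any word under $\mu_{c_0}\cdots\mu_{c_{k-1}}$, each $\#$ is preceded by at least $k$ letters. So a sequence without $\kappa$ only directs words without $\#$. A sequence beginning with $\mu_{c_0},\ldots,\mu_{c_{k-1}},\kappa$ directs exactly the word $(c_{k-1}\cdots c_0\#)^\omega$. It remains to let $\Acal$ recognise $L(\Dcal_1)\#\cdots L(\Dcal_m)\#\Sigma^\omega$.
\end{proof}

\section{Generated words}\label{sec:generated}

A sequence $(\sigma_k,a_k)_{k\in\nat}$ of substitutions and letters \emph{generates} $\alpha$ if $\alpha=\lim_k\sigma_0\cdots\sigma_k(a_k)$. It is \emph{congenial} if $\sigma_{k+1}(a_{k+1})$ begins with $a_k$ for all $k$. The congenial sequences that generate a word accepted by $\Acal$ form a computable $\omega$-regular language \cite{bkv}. We show that congeniality cannot be dropped.

\begin{theorem}\label{thm:generated}
Given a finite set $S$ of substitutions and a letter $\star$, it is undecidable whether some sequence over $S\times\Sigma$ generates an infinite word beginning with $\star$. Hence no algorithm can compute from $S$ and $\Acal$ an automaton recognising the sequences that generate a word accepted by $\Acal$.
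\end{theorem}
\begin{proof}
Given non-erasing monoid morphisms $f,g\colon X^*\to Y^*$, it is undecidable whether $f(b_1b_2\cdots)=g(b_1b_2\cdots)$ for some $b_1b_2\cdots\in X^\omega$. This is the infinite Post correspondence problem \cite{ruohonen}.

Let $\Sigma$ consist of the \emph{output letters} $Y\cup\{\$,\star,\bot\}$ and the disjoint set of \emph{working letters} $x,\bar x,z,\#$ and $c,\bar c$ for $c\in X$. Let $S=\{\pi\}\cup\{\mu_b:b\in X\}$. Each of these substitutions maps all output letters to $\bot$. On working letters they act as follows:
\[
\begin{array}{c|cccccc}
 & c&\bar c&x&\bar x&\#&z\\\hline
\pi& f(c)&g(c)&\$&\$&\star&\bot\\
\mu_b& \bar c&c&\bar x\bar b&xb&\#&\#x
\end{array}
\]
Suppose a sequence generates an infinite word beginning with $\star$. Its first substitution is $\pi$, since no other produces $\star$. There is no second occurrence of $\pi$, since $\sigma\pi$ maps every letter into $\bot^+$ for each $\sigma\in S$. So the substitutions are $\pi,\mu_{b_1},\mu_{b_2},\ldots$.

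Put $\theta_k=\pi\mu_{b_1}\cdots\mu_{b_k}$. By induction, for even $k$,
\[
\theta_k(c)=f(c),\quad\theta_k(\bar c)=g(c),\quad\theta_k(x)=\$f(b_1\cdots b_k),\quad\theta_k(\bar x)=\$g(b_1\cdots b_k),
\]
and for odd $k$ the same holds with $f$ and $g$ exchanged. Only the images of $\#$ and $z$ can begin with $\star$, and $\theta_k(\#)=\star$. Hence $a_k=z$ for all large $k$. The words $\theta_{k+1}(z)=\star\,\theta_k(x)$ converge if and only if $f(b_1b_2\cdots)=g(b_1b_2\cdots)$. This also shows that every solution gives a sequence as required.

The last claim follows because emptiness of automata is decidable.
\end{proof}

\section{Partial quotients}\label{sec:quotients}

We now bound the number of levels of an $S$-adic expansion that an automaton can see. We first count levels at which all $2$-factors become visible, and then translate the result into partial quotients.

\begin{definition}
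Let $\tau_0,\ldots,\tau_{N-1}$ be substitutions, let $\beta\in\Sigma^\omega$, and write $\beta_k=\tau_{[k,N)}(\beta)$ for $0\le k\le N$. The sequence $(\tau_k)_{k<N}$ is \emph{saturated for $\beta$} if every $\beta_k$ contains every letter and, for all $k<N$ and $a\in\Sigma$, every $2$-factor of $\beta_k$ occurs in $\tau_k(a)$.
\end{definition}

In this case, for $k<N$, the set $P_k$ of $2$-factors of $\beta_k$ is the set of $2$-factors of any $\tau_k(a)$. In particular, it does not depend on $\beta$.

\begin{theorem}[Main Result for Partial Quotients]\label{thm:quotients}
Let $\Acal$ be an automaton with $n$ states. Let $(\tau_k)_{k<N}$ be saturated for two words $\beta,\beta'$ that have the same first letter. Suppose that
\begin{enumerate}
\item[\textup{(i)}] $N\ge2n^2+n+1$, or
\item[\textup{(ii)}] $N\ge n+1$ and all the words $\beta_k,\beta'_k$ are dendric.
\end{enumerate}
Then $\Acal$ accepts $\tau_{[0,N)}(\beta)$ if and only if it accepts $\tau_{[0,N)}(\beta')$.
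\end{theorem}

The proof finds a level at which all runs of $\Acal$ are confined to a fixed number of disjoint tracks. It then records in a finite graph how a run can move from one track to another. All choices below depend only on $\Acal$ and $(\tau_k)_{k<N}$, and not on $\beta$.

\subsection{Width and tracks}

Call a non-empty word \emph{$k$-admissible} if all its $2$-factors lie in $P_k$. We shall use the following pigeonhole argument twice.

\begin{lemma}\label{lem:plateau}
Let $k+r<N$. Let $\varphi$ map the finite $k$-admissible words to $\{0,\ldots,r\}$, and be non-decreasing or non-increasing in the factor order. Then there is $m\in\{k,\ldots,k+r\}$ such that $\varphi(\tau_{[k,m)}(w))$ has the same value for all $w\in\Sigma\cup P_m$.
\end{lemma}
\begin{proof}
Replacing $\varphi$ by $r-\varphi$ if necessary, assume that $\varphi$ is non-decreasing. For $k\le m\le N$ let $\varphi_m=\min_{a\in\Sigma}\varphi(\tau_{[k,m)}(a))$. This is defined because the arguments are factors of $\beta_k$. For $m<N$, each $w\in\Sigma\cup P_m$ contains a letter and is a factor of every $\tau_m(a)$. Hence
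\[
\varphi_m\le\varphi(\tau_{[k,m)}(w))\le\varphi_{m+1}.
\]
Two consecutive terms among $\varphi_k\le\cdots\le\varphi_{k+r+1}$ must be equal.
\end{proof}

The \emph{run graph} $D(u)$ of a non-empty word $u$ has a vertex $(q,i)$ for each state $q$ and position $i$ of $u$. It has an edge from $(p,i)$ to $(q,i+1)$ whenever $(p,u(i),q)\in\Delta$. As before, a path is marked if one of its edges enters a state of $F$. For finite $u$, the graph $D(uv)$ contains disjoint copies of $D(u)$ and $D(v)$.

For finite $u$, a \emph{crossing} is a path in $D(u)$ from the first position to the last. The \emph{width} of $u$ is the largest number of vertex-disjoint crossings. It lies in $\{0,\ldots,n\}$ and is non-increasing in the factor order. By Menger's theorem \cite[Thm.~9.1]{schrijver}, it is also the least size of a set of vertices that meets every crossing.

Apply Lem.~\ref{lem:plateau} to the width, starting at level $0$. We obtain $k\le n$ and $t\le n$ such that, with $\theta=\tau_{[0,k)}$, all words $\theta(w)$ for $w\in\Sigma\cup P_k$ have width $t$. We fix $k$, $t$ and $\theta$ for the rest of the proof.

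For each letter $a$, choose a set $K_a$ of $t$ vertices of $D(\theta(a))$ that meets every crossing. Let $I_a$ consist of the vertices of $K_a$ reachable from $I\times\{0\}$. For $ab\in P_k$, regard $K_a$ and $K_b$ as subsets of the first and second part of $D(\theta(ab))$. For $x\in K_a$ and $y\in K_b$, call $(x,y,0)$ a \emph{link} for $ab$ if there is a path from $x$ to $y$, and call $(x,y,1)$ a link for $ab$ if there is a marked one.

\begin{lemma}\label{lem:bijection}
For every $ab\in P_k$ there is a bijection $g_{ab}\colon K_a\to K_b$ such that $(x,g_{ab}(x),0)$ is a link for $ab$ for all $x\in K_a$.
\end{lemma}
\begin{proof}
Take $t$ disjoint crossings of $D(\theta(ab))$. Each meets both $K_a$ and $K_b$. As both sets have $t$ elements, each crossing meets each set exactly once, and every element is met.
\end{proof}

Fix these bijections. Let $w$ be a finite or infinite $k$-admissible word. Composing the bijections along $w$ gives $g^w_i\colon K_{w(0)}\to K_{w(i)}$, with $g^w_0$ the identity. We think of the sequence $(g^w_i(x))_i$ as the track starting at $x$. A position $i$ that is not the last \emph{contributes} the triples
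\[
\big((g^w_i)^{-1}(x),\ (g^w_{i+1})^{-1}(y),\ f\big),\qquad (x,y,f)\text{ a link for }w(i)w(i+1).
\]
Let $\Gamma(w)$ be the set of all contributed triples. We view it as a directed graph on $K_{w(0)}$, in which the edges with $f=1$ are marked. Bijections act on triples through their first two components.

If a finite word $v$ occurs in $w$ at position $i$, then the pairs of adjacent positions in this occurrence contribute exactly $(g^w_i)^{-1}\Gamma(v)$. We call this set the \emph{copy} of $\Gamma(v)$ at $i$. It follows that $|\Gamma(\cdot)|$ is non-decreasing in the factor order. Its values lie in $\{0,\ldots,2n^2\}$.

Call an infinite $k$-admissible word $\gamma$ \emph{steady} if every edge of $\Gamma(\gamma)$ is contributed by infinitely many positions.

\begin{lemma}\label{lem:lasso}
If $\gamma$ is steady, then $\Acal$ accepts $\theta(\gamma)$ if and only if $\Gamma(\gamma)$ has a lasso from $I_{\gamma(0)}$.
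\end{lemma}
\begin{proof}
An accepting run is an infinite marked-infinitely-often path in $D(\theta(\gamma))$ starting in $I\times\{0\}$. It crosses each block $D(\theta(\gamma(i)))$, and so passes through some $x_i\in K_{\gamma(i)}$ in that block. The vertices $(g^\gamma_i)^{-1}(x_i)$ form a walk in $\Gamma(\gamma)$ that starts in $I_{\gamma(0)}$ and can take marked edges infinitely often.

Conversely, take such a walk. By steadiness, there are positions $i_0<i_1<\cdots$ contributing its successive edges. By Lem.~\ref{lem:bijection}, every position contributes an unmarked loop at every vertex. Using these loops at the remaining positions, we get vertices $x_i\in K_{\gamma(i)}$ with $x_0\in I_{\gamma(0)}$, each linked to the next, and infinitely many of the links are marked. The corresponding paths concatenate to an accepting run.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quotients}}

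The words $\beta_k$ and $\beta'_k$ have the same first letter $c$, and their images under $\theta$ are the two words in the theorem. By Lem.~\ref{lem:lasso}, it suffices to show that $\gamma=\beta_k$ is steady, and to describe $\Gamma(\gamma)$ in a way that depends on $\beta$ only through its first letter. The same argument then applies to $\beta'_k$.

\begin{proof}[Proof in case \textup{(i)}]
Since $k+2n^2<N$, Lem.~\ref{lem:plateau} applies to $|\Gamma(\cdot)|$ at level $k$, and gives a level $m$. Write $\gamma=v_0v_1\cdots$ with $v_i=\tau_{[k,m)}(\beta_m(i))$. By the choice of $m$, the sets $\Gamma(v_i)$, $\Gamma(v_{i+1})$ and $\Gamma(v_iv_{i+1})$ have the same size. The copies of the first two in $\Gamma(\gamma)$ are contained in the copy of the third. So the three copies are equal, and by induction they all equal $\Gamma(v_0)$.

Any two adjacent positions of $\gamma$ lie in some $v_iv_{i+1}$. Hence $\Gamma(\gamma)=\Gamma(v_0)$. Each block $v_i$ contributes all of this set, so $\gamma$ is steady. Finally, $v_0$ is determined by the first letter of $\beta$.
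\end{proof}

\begin{proof}[Proof in case \textup{(ii)}]
Let $G$ be the directed graph with vertex set $\Sigma$ and an edge from $a$ to $b$ for each $ab\in P_k$. A walk $p$ in $G$, traversing edges in either direction, defines a bijection $g_p$ by composing the maps $g_{ab}^{\pm1}$. The closed walks at $c$ give a group $H$ of permutations of $K_c$. We claim that $H$ preserves $\Gamma(\gamma)$.

As $\Gamma(\gamma)$ is finite, it equals $\Gamma(u)$ for some non-empty prefix $u$ of $\gamma$. Let $0=i_0<i_1<\cdots$ be the positions at which $u$ occurs; there are infinitely many. The copy of $\Gamma(u)$ at $i_j$ lies in $\Gamma(\gamma)$ and has the same size, so it equals $\Gamma(\gamma)$. Thus $\gamma$ is steady, and each $g^\gamma_{i_j}$ preserves $\Gamma(\gamma)$. The same then holds for $g_{p_j}=g^\gamma_{i_{j+1}}(g^\gamma_{i_j})^{-1}$, where $p_j$ is the closed walk $\gamma(i_j),\ldots,\gamma(i_{j+1})$.

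By Thm.~\ref{thm:return}, the connected graph $G$ has $2d-1$ edges, so its fundamental group $\Pi$ at $c$ is free of rank $d$. Labelling each edge $ab$ by $a$ defines a homomorphism from $\Pi$ to the free group on $\Sigma$. It maps the walks $p_j$ to the return words to $u$, and so is surjective by Thm.~\ref{thm:return}. A surjective homomorphism between free groups of the same finite rank is an isomorphism \cite[Chap.~I]{lyndon-schupp}. Hence the $p_j$ generate $\Pi$, the $g_{p_j}$ generate $H$, and the claim follows.

Now consider the set of all triples
\[
\big(g_p^{-1}(x),\ g_p^{-1}g_{ab}^{-1}(y),\ f\big),
\]
where $ab\in P_k$, $(x,y,f)$ is a link for $ab$, and $p$ is a walk from $c$ to $a$. This set contains $\Gamma(\gamma)$. Conversely, every $ab\in P_k$ occurs in $\gamma$, so for each link some choice of $p$ gives a triple in $\Gamma(\gamma)$. Changing $p$ moves this triple by an element of $H$. By the claim, the set equals $\Gamma(\gamma)$, and it depends only on $c$.
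\end{proof}

\subsection{Counting partial quotients}

For a set $S$ of substitutions, let $\Wcal_S$ be the set of words directed by weakly primitive sequences over $S$.

\begin{corollary}\label{cor:quotients}
Let $\Acal$ have $n$ states, and let $\psi=\pi_0\cdots\pi_{N-1}$ with each $\pi_i$ a positive substitution. Let $\beta,\beta'\in\Sigma^\omega$ contain every letter and have the same first letter. In each of the following cases, $\Acal$ accepts $\psi(\beta)$ if and only if it accepts $\psi(\beta')$.
\begin{enumerate}
\item[\textup{(a)}] Each $\pi_i$ is proper, and $N\ge3(2n^2+n+1)$.
\item[\textup{(b)}] Each $\pi_i$ is a product of elementary substitutions, $\beta$ and $\beta'$ are Arnoux-Rauzy, and $N\ge3(n+1)$.
\item[\textup{(c)}] Each $\pi_i$ is a product of members of a set $S$, all words in $\Wcal_S$ have the same number of $2$-factors, $\beta,\beta'\in\Wcal_S$, and $N\ge C_d(2n^2+n+1)$. Here $C_d$ depends only on $d$.
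\end{enumerate}
\end{corollary}
\begin{proof}
By absorbing surplus factors into $\beta$ and $\beta'$, we may assume that $N$ equals the stated bound. We group the $\pi_i$ into a saturated sequence and apply Thm.~\ref{thm:quotients}. Every word that arises contains every letter, by positivity.

For (a) and (b), we take groups of three. Let $\tau=\pi\pi'\pi''$ be such a group, and suppose $\pi$ is left-proper. A $2$-factor of an image under $\tau$ either lies inside some $\pi(a)$, or consists of the last letter of some $\pi(a)$ and the common first letter. Each word $\pi'\pi''(c)$ contains every letter $a$ at least twice, and hence at a position other than the last. So $\tau(c)$ contains all these $2$-factors. The right-proper case is symmetric. In (b), all the words that arise are Arnoux-Rauzy, and hence dendric.

For (c), let the \emph{signature} of a substitution $\sigma$ record, for each letter $a$, the first letter, the last letter, and the set of factors of length at most two of $\sigma(a)$. The signature of a product is determined by those of its factors. Let $C_d$ be the number of signatures, and take groups of $C_d$ terms.

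Consider such a group, say $\tau=\pi_{[0,C_d)}$. There are $i<j\le C_d$ such that $\pi_{[0,i)}$ and $\pi_{[0,j)}$ have the same signature. All substitutions $\pi_{[0,i)}\pi_{[i,j)}^{\,e}$, $e\in\nat$, then share this signature. Let $\delta\in\Wcal_S$ be directed by $\pi_{[0,i)},\pi_{[i,j)},\pi_{[i,j)},\ldots$. Each prefix of $\delta$ is a prefix of the image of a letter under some $\pi_{[0,i)}\pi_{[i,j)}^{\,e}$. So every $2$-factor of $\delta$ occurs in some $\pi_{[0,i)}(a)$, and by positivity in every $\tau(c)$.

Now let $\gamma\in\Wcal_S$. The word $\tau(\gamma)\in\Wcal_S$ contains $\tau(c)$, and has as many $2$-factors as $\delta$. Hence all its $2$-factors occur in $\tau(c)$.
\end{proof}

Whether $\Acal$ accepts $\psi(\beta')$ does not change if $\psi$ is replaced by a substitution whose letter images have the same profiles, or the same values in any $\omega$-semigroup recognising the language of $\Acal$. So two words whose first $N$ partial quotients are merely equivalent in this sense, with the same first letter at level $N$, also agree on acceptance. Thus (c) is the partial quotient theorem of \cite{bkv} with an explicit $N$.

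The linear bound in (b) is optimal up to a constant factor, even for deterministic automata. The example is a version of the classical fact that a $\pm1$ walk driven by a quadratic rotation can drift only logarithmically fast.

\begin{proposition}\label{prop:linear}
Let $N\ge1$ and $\psi=(\lambda_0^2\lambda_1^2)^N$. There are a deterministic automaton with $4N+5$ states and Sturmian words $\beta,\beta'$ beginning with $0$ such that the automaton accepts $\psi(\beta)$ and rejects $\psi(\beta')$.
\end{proposition}
\begin{proof}
Let the letter $0$ act on $\intg$ by exchanging $2i$ and $2i+1$ for all $i$, and let $1$ exchange $2i-1$ and $2i$. A word then defines a walk from the origin with steps $\pm1$. The walk of $(01)^\ell$ is increasing, and that of $(10)^\ell$ is decreasing.

The substitution $\lambda_e^2$ fixes $e$ and maps the other letter $a$ to $eea$, which acts as $a$ does. So for any finite $w$, the walks of $\lambda_e^2(w)$ and $w$ have the same endpoint, and every point of the first is within distance $1$ of a point of the second. Put $j=2N+1$ and $\chi=\psi\lambda_0^2$, a product of $j$ such substitutions. The walk of $\chi((01)^{j+1})$ ends at $2j+2$ and never goes below $-j$. Symmetrically, the walk of $\chi((10)^{j+1})$ ends at $-2j-2$ and never goes above $j$.

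Let the automaton follow the walk on $\{-j-1,\ldots,j+1\}$. Both ends are absorbing, and only $j+1$ is accepting. Take any Sturmian word $\delta$. Then $\gamma=\lambda_0\lambda_1^{j+1}(\delta)$ begins with $(01)^{j+1}$, and $\gamma'=\lambda_1\lambda_0^{j+1}(\delta)$ begins with $(10)^{j+1}$. The words $\beta=\lambda_0^2(\gamma)$ and $\beta'=\lambda_0^2(\gamma')$ are as required.
\end{proof}

\section{Sturmian words in a given language}\label{sec:sturmian}

For Sturmian words, a partial quotient can be written down with a few integers. Cor.~\ref{cor:quotients} therefore yields short certificates, both for acceptance and for rejection.

\begin{theorem}[Main Result for Sturmian Words]\label{thm:np}
It is \NP-complete to decide whether a given automaton accepts a Sturmian word. More precisely:
\begin{enumerate}
\item[\textup{(a)}] Given automata $\Acal_1,\Acal_2$, deciding whether some Sturmian word is accepted by $\Acal_1$ and rejected by $\Acal_2$ is in \NP.
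\item[\textup{(b)}] For every $d\ge2$, deciding whether an automaton accepts an Arnoux-Rauzy word over $d$ letters is in \PSPACE, and is \NP-hard even for deterministic automata with all states accepting.
\end{enumerate}
Consequently, inclusion and equivalence of automata relative to the set of Sturmian words are \textup{co}\NP-complete.
\end{theorem}
\begin{proof}
(a) Let $h$ denote the profile in the disjoint union of $\Acal_1$ and $\Acal_2$. Let $n$ be the number of states of this union, and put $N=3(2n^2+n+1)$. Write $\bar e=1-e$.

Group the terms of a directive sequence from Prop.~\ref{prop:ar} into maximal segments of equal index. This shows that every Sturmian word has the form $\psi(\beta)$, where $\beta$ is Sturmian and
\[
\psi=\eta_0\cdots\eta_{2N-1},\qquad\eta_i=\lambda_{e_i}^{b_i}\rho_{e_i}^{c_i},\qquad b_i+c_i\ge1,\qquad e_{i+1}=\bar e_i .
\]
Conversely, every word of this form is Sturmian. Each product $\eta_{2i}\eta_{2i+1}$ is positive and proper. By Cor.~\ref{cor:quotients}(a), each of the two automata accepts $\psi(\beta)$ if and only if it accepts the periodic word $\psi(z\bar z)^\omega$, where $z=\beta(0)$. Both letters occur as first letters of Sturmian words. So the instance is positive if and only if there are $\psi$ and $z$ such that $\psi(z\bar z)^\omega$ is accepted by $\Acal_1$ and rejected by $\Acal_2$.

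The maps $h_i=h\circ\eta_{[0,i)}$ satisfy
\[
h_{i+1}(e_i)=h_i(e_i),\qquad h_{i+1}(\bar e_i)=h_i(e_i)^{b_i}\,h_i(\bar e_i)\,h_i(e_i)^{c_i}.
\]
Every positive power of an element of $M$ equals one of its first $|M|$ positive powers. We may therefore assume $b_i,c_i\le3^{n^2}$ without changing any $h_i$. The algorithm guesses $e_0$, $z$ and these exponents in binary, and computes $h(\psi(z\bar z))$ by repeated squaring. By Lem.~\ref{lem:profile}, acceptance of the periodic word by either automaton is a lasso test on this matrix. All of this takes polynomial time.

(b) Membership in \PSPACE{} follows from Thm.~\ref{thm:pspace} and Prop.~\ref{prop:ar}. For hardness we reduce from 3-SAT, using the prime encoding of Stockmeyer and Meyer \cite{stockmeyer-meyer}. Let $p_1,p_2,\ldots$ be the odd primes. An integer $\ell$ encodes the assignment in which the $i$th variable is true if and only if $p_i$ divides $\ell$.

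Given a formula with $m$ clauses, consider the words in
\[
0^*1\,0^{\ell_1}1\,0^{\ell_2}1\cdots0^{\ell_m}1\,\Sigma^\omega
\]
such that each $\ell_j$ is even and encodes an assignment satisfying the $j$th clause. The condition on $\ell_j$ concerns its residue modulo twice a product of at most three of the primes. So it can be checked by a deterministic automaton of polynomial size, in which a failed check is a missing transition. Declare all states accepting. This only adds words ending in $0^\omega$, which are not Arnoux-Rauzy.

If the formula is satisfiable, the Chinese remainder theorem gives an even $\ell$ encoding a satisfying assignment. For any Arnoux-Rauzy word $\delta$, the Arnoux-Rauzy word $\lambda_0^\ell\lambda_1^{m+1}(\delta)$ begins with $(0^\ell1)^{m+1}$, and is accepted.

Conversely, suppose an Arnoux-Rauzy word is accepted. Write it as $\lambda_0^b\rho_0^c(\beta)$, where $b,c\ge0$ and $\beta$ is an image under an elementary substitution of non-zero index. Then $\beta$ does not contain $00$. So every maximal run of zeros between two other letters in the accepted word has length $b+c$ or $b+c+1$, where empty runs are counted too. The even numbers $\ell_1,\ldots,\ell_m$ are therefore equal, and their common value encodes a satisfying assignment.

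For the last claim, non-inclusion and non-equivalence are in \NP{} by (a). They are \NP-hard by (b), taking the second automaton to have empty language.
\end{proof}

\end{document}
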